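# Stop at the first hub: a short proof of the 3/2-diameter spanner theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Choudhary and Gold proved that every directed graph of diameter $D$ has a subgraph with $O(n^{3/2}\sqrt{\log n})$ edges and diameter at most $\lceil 3D/2\rceil$. They showed that such a subgraph can be found in $\tilde O(m\sqrt n)$ time and that the factor $3/2$ is tight. We give a simpler proof of this theorem: choose random hubs, search from every vertex, and stop the searches from non-hubs at the first hub. The analysis uses the midpoint of a path and a geometric series. It also removes the logarithm from the size, which makes the size optimal. The lower bound comes from identical paths joined end to start. We also give a short proof of their other headline result, the near-linear-time 2-approximation of eccentricities, using a tournament on pairs of vertices.

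## 1. Introduction

As in [CG], $G=(V,E)$ is a strongly connected directed graph with $n\ge2$ vertices and $m\ge n$ edges. Edge lengths lie in $[0,W]$. In the unweighted case all lengths are $1$ and $W=1$. We write $d$ for distance in $G$, $d_H$ for distance in a spanning subgraph $H$, and $D$ for the diameter of $G$. The eccentricity of a vertex is $\operatorname{ecc}(x)=\max_y d(x,y)$, and the radius is the smallest eccentricity.

### Previous results

The main theorem of Choudhary and Gold [CG] has two parts.

* **Upper bound.** For unweighted $G$, a Las Vegas algorithm finds a subgraph with $O(n^{3/2}\sqrt{\log n})$ edges and diameter at most $\lceil 3D/2\rceil$. This diameter bound is their definition of a *1.5-diameter spanner*. The time is $\tilde O(m\sqrt n)$ with high probability. For weighted $G$ the diameter is at most $3D/2+W$.
* **Lower bound.** For $D\le n^{1/4}$, there is an unweighted digraph with $\Theta(n)$ vertices and diameter $D$ in which every subgraph of diameter less than $3D/2-1$ has $\Omega(n^{3/2})$ edges.

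In $O(m\log^2 n)$ expected time, they also 2-approximate all eccentricities and find a subgraph with $O(n\log^2 n)$ edges in which every eccentricity at most doubles. The previous 2-approximation, by Backurs et al. [BRSVW], took $\tilde O(m\sqrt n)$ time.

Both algorithms of [CG] follow the farthest-vertex method of diameter approximation, developed in [ACIM, RV, CGR]. Ancona et al. [ACDEV] adapted the eccentricity algorithm to distributed networks. Kirkpatrick, Roditty, Qi and Vassilevska Williams [KRQV] recently used distance-oracle techniques to derandomize and simplify algorithms that estimate the value of the diameter. To my knowledge, the spanner bounds of [CG] (see also the survey [A+]) are still the best known, and their proofs are the simplest known.

### What is proved here

**Theorem 1 (the main theorem of [CG], sharpened).**

**(a)** A Las Vegas algorithm finds a spanning subgraph $H$ with at most $32n^{3/2}$ edges and
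$$\operatorname{diam}(H)\le \frac{3D+W}{2}.$$
It runs in $\tilde O(m\sqrt n)$ time with high probability. If $G$ is unweighted, then $\operatorname{diam}(H)\le\lceil 3D/2\rceil$.

**(b)** For all integers $1\le D<n$, there is an unweighted digraph with $\Theta(n)$ vertices and diameter $D$ in which every spanning subgraph of diameter less than $\lceil 3D/2\rceil$ has at least $n^2/(2D^2)$ edges. For $D\le n^{1/4}$ this is at least $n^{3/2}/2$.

**Theorem 2 (the eccentricity theorem of [CG], sharpened).**

**(a)** In $O((m+n\log n)\log n)$ expected time, a Las Vegas algorithm finds a spanning subgraph $H$ with $O(n\log n)$ edges and numbers $e(x)$ such that, for every vertex $x$,
$$\operatorname{ecc}(x)\le \operatorname{ecc}_H(x)\le e(x)\le 2\operatorname{ecc}(x).$$

**(b)** For all integers $1\le R<n/2$, there is an unweighted digraph with $\Theta(n)$ vertices and radius $R$ in which every spanning subgraph $H$ with $\operatorname{ecc}_H(x)<2\operatorname{ecc}(x)$ for all $x$ has at least $n^2/(8R^2)$ edges.

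The only outside facts used are Dijkstra's algorithm and Markov's inequality. Section 5 compares the proofs with the original ones and credits the ideas. The other results of [CG], on further size–stretch trade-offs and on dynamic and fault-tolerant spanners, are not treated here.

## 2. Proof of Theorem 1(a)

A *forward search* from $x$ is Dijkstra's algorithm with a fixed tie-breaking rule. It *scans* vertices in order of distance from $x$. Scanning a vertex adds its parent edge to the search tree and examines its outgoing edges. At any moment, the tree contains a shortest path from $x$ to every scanned vertex. A *backward search* is the same with the edges reversed.

> **Algorithm.**
>
> 1. Independently sample each vertex with probability $p=\sqrt n/n$ and each edge with probability $q=\sqrt n/m$. The *hubs* are the sampled vertices and the endpoints of the sampled edges.
> 2. Run a forward and a backward search from every vertex. A search from a hub runs to completion. Any other search stops as soon as the next vertex to be scanned is a hub.
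> 3. Output the union $H$ of the search trees.

**Diameter.** The bound holds for every set of hubs. Put $h=(D+W)/2$ and fix vertices $x,y$. On a shortest path from $x$ to $y$, some vertex $z$ lies within $W/2$ of the midpoint. Hence
$$d(x,z)\le h\qquad\text{and}\qquad d(z,y)\le h .$$

If the forward search from $x$ and the backward search from $y$ both scan $z$, then $d_H(x,y)=d(x,y)$.

Otherwise, one of these searches stopped at a hub $s$ that comes no later than $z$ in its order. So $d(x,s)\le h$ or $d(s,y)\le h$. Since $H$ contains both complete trees of $s$,
$$d_H(x,y)\le d(x,s)+d(s,y)\le h+D=\frac{3D+W}{2}.$$

In the unweighted case distances are integers, and $\lfloor(3D+1)/2\rfloor=\lceil 3D/2\rceil$.

**Size and time.** Fix a root and a direction. The complete search would scan the vertices and examine the edges in orders that do not depend on the sample. A search from a non-hub follows these orders, and it never scans a sampled vertex or examines a sampled edge.

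So the probability that the root is a non-hub and its search scans at least $i$ vertices is at most $(1-p)^i$. These probabilities sum over $i\ge1$ to at most $1/p$. The corresponding sum for edges is at most $1/q$.

Let $X$ count the vertex scans and $Y$ the edge examinations over all $2n$ searches. The expected number of hubs is at most $3\sqrt n$, and each hub has two complete searches. Therefore
$$\mathbb E X\le 6\sqrt n\cdot n+\frac{2n}{p}=8n^{3/2},
\qquad
\mathbb E Y\le 6\sqrt n\cdot m+\frac{2n}{q}=8m\sqrt n .$$

The graph $H$ has at most $X$ edges. If each search resets only the labels it touched, the time is $O(m+(X+Y)\log n)$.

Restart with a fresh sample as soon as $X>32n^{3/2}$ or $Y>32m\sqrt n$. Each attempt then takes $\tilde O(m\sqrt n)$ time, and by Markov's inequality it succeeds with probability at least $1/2$. Thus $\lceil c\log_2 n\rceil$ attempts suffice with probability at least $1-n^{-c}$. ∎

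The edge sample is used only to bound the time. Without it, the same argument shows that a subgraph with at most $4n^{3/2}$ edges and the required diameter exists.

## 3. Proof of Theorem 1(b)

Put $a=\lfloor D/2\rfloor$, $b=\lceil D/2\rceil$ and $N=\lceil n/D\rceil\ge2$.

> Take $N$ disjoint directed paths $P_1,\dots,P_N$, each with $a$ edges. Add an edge from the end of every path to the first vertex of every path. If $D$ is even, also add an edge from the end of every path to the second vertex of every path. Omit loops.

There are $N(a+1)$ vertices, which is between $n/2$ and $2n$.

Call a walk from one path end to the next path end it visits a *hop*. A hop enters one path and follows it to its end. By the choice of entry vertices, every hop has length at least $b$, and every end reaches every vertex within $b$ steps. Every vertex reaches an end within $a$ steps, so the diameter is at most $a+b=D$.

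For $i\ne j$, a walk from the start of $P_i$ to the end of $P_j$ consists of $P_i$ followed by at least one hop. So the diameter is exactly $D$.

If a subgraph has no edge from $P_i$ to $P_j$, such a walk needs at least two hops. Its length is then at least $a+2b=\lceil 3D/2\rceil$. A subgraph of smaller diameter therefore has an edge from $P_i$ to $P_j$ for all $i\ne j$. This gives at least $N(N-1)\ge n^2/(2D^2)$ edges. ∎

## 4. Proof of Theorem 2

**Part (a).** We grow two vertex sets $S$ and $T$, initially empty, and maintain
$$U(y)=\min_{s\in S}d(s,y),\qquad L(x)=\max_{t\in T}d(x,t).$$
Initially $U=\infty$ and $L=0$. Call a pair $(x,y)\in V\times V$ *live* if $L(x)<U(y)$, and *dead* otherwise.

> **Algorithm.** While a live pair exists, choose a uniformly random live pair $(s,t)$. Add $s$ to $S$ and $t$ to $T$.

**Number of rounds.** Dead pairs stay dead, since $L$ only increases and $U$ only decreases. Say that
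$$(s,t)\ \text{ beats }\ (x,y)\qquad\text{if}\qquad d(s,y)\le d(x,t).$$
Choosing $(s,t)$ kills every pair it beats, because afterwards $U(y)\le d(s,y)\le d(x,t)\le L(x)$.

Exchanging the two pairs reverses the defining inequality. So *of any two pairs, one beats the other*, and every pair beats itself. A uniformly random live pair therefore beats at least half of the live pairs on average.

After $k=\lceil 3\log_2 n\rceil$ rounds, the expected number of live pairs is at most $n^2 2^{-k}\le 1/n$. If any remain, which has probability at most $1/n$, we restart. We finish with $|S|\le k$ after $O(\log n)$ expected rounds.

**Cost of a round.** One forward search from $s$ updates $U$, and one backward search from $t$ updates $L$.

To draw a live pair, sort the vertices by $U$. The live partners $y$ of each $x$ form a suffix of this list, found by binary search. Choose $x$ with probability proportional to the length of its suffix, and choose $y$ uniformly in that suffix. With Fibonacci heaps, a round takes $O(m+n\log n)$ time.

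**Output.** At the end no pair is live. Hence $r=\max_y U(y)$ satisfies
$$r\le L(x)\le\operatorname{ecc}(x)\qquad\text{for every }x.$$
Run complete forward and backward searches from each vertex of $S$. Let $H$ be the union of their trees, which has at most $2kn$ edges, and put
$$e(x)=\max_{s\in S}d(x,s)+r\le 2\operatorname{ecc}(x).$$
For every $y$ there is an $s\in S$ with $d(s,y)\le r$, so
$$d(x,y)\le d_H(x,y)\le d(x,s)+d(s,y)\le e(x).$$
Maximizing over $y$ proves (a). Taking $x$ of minimum eccentricity shows that $H$ also at most doubles the radius.

**Part (b).** Use the graph of Section 3 with $D=2R$, so that $a=b=R$. Each path end has eccentricity $R$. No vertex has smaller eccentricity, because reaching the end of another path requires a hop. So the radius is $R$.

If $H$ has no edge from $P_i$ to $P_j$ for some $i\neq j$, then the end of $P_i$ needs two hops to reach the end of $P_j$. Its eccentricity in $H$ is then at least $2R$. Thus $H$ needs at least $N(N-1)\ge n^2/(8R^2)$ edges. ∎

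## 5. Comparison and credits

**The diameter upper bound.** The proof in [CG] is already fairly short, but it is adaptive and passes through a structural statement about the whole graph. It has five steps:

1. A hitting-set lemma shows that a random set meets the nearest-neighbour sets of all $n$ vertices simultaneously.
2. A multi-source search finds the vertex farthest from that set.
3. The vertices nearest to this farthest vertex form a second set, which is checked for intersection with the first.
4. A dichotomy shows that the first set is out-dominating or the second is in-dominating, at distance about $D/2$.
5. The triangle inequality through a vertex of these sets bounds the diameter.

Section 2 keeps only step 5. The midpoint observation and the geometric series replace steps 1–4. There is one sampling step and no second set to construct. The diameter bound uses no property of the sample, and one calculation covers weighted and unweighted graphs.

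The searches need only be short on average, so no union bound over the vertices is needed. This is why the factor $\sqrt{\log n}$ disappears.

**The lower bound.** The graph in [CG] has four vertex classes and even diameter, and its diameter is verified in eight cases. Section 3 keeps their idea that a missing edge forces a detour along a long path. It uses a single kind of path and covers both parities of $D$.

**Eccentricities.** As in [CG], the goal is a small set $S$ from which every vertex is within the radius, and the "Output" step is theirs. They build $S$ from a hierarchy of $\log n$ candidate sets. Each level has its own hitting set, farthest vertex and resampling test. Section 4 replaces this hierarchy by one loop, whose analysis is that $d(s,y)\le d(x,t)$ or $d(x,t)\le d(s,y)$.

The simpler arguments also give sharper bounds.

| | [CG] | This paper |
|---|---|---|
| Edges in the diameter spanner | $O(n^{3/2}\sqrt{\log n})$ | $O(n^{3/2})$ |
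| Weighted diameter bound | $3D/2+W$ | $3D/2+W/2$ |
| Lower bound applies to diameters below | $3D/2-1$ | $\lceil 3D/2\rceil$ |
| Edges in the eccentricity spanner | $O(n\log^2 n)$ | $O(n\log n)$ |

The size $O(n^{3/2})$ is optimal by a separate lower bound of Choudhary and Gold [CG, Section 7.3 of the arXiv version], which is not used in our proofs. For each fixed $t$, they construct digraphs of diameter $3t+3$ in which every subgraph of diameter at most $5t+1$ has $\Omega(n^{3/2})$ edges. For $t=7$ these two diameters are $24$ and $36$.

**Sources of the ideas.** Growing a ball up to the first sampled vertex, and bounding its expected size by a geometric series, is due to Thorup and Zwick [TZ]. The alternative "two balls meet, or one has small radius" underlies the stretch-2 distance oracles for undirected graphs of Pătraşcu and Roditty [PR] and of Agarwal, Godfrey and Har-Peled [AGH]. Sampling in proportion to degree, which our edge sample does, comes from the same line of work. The halving argument for dominating a tournament is classical [E, MV].

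To my knowledge, the following are new: the use of these balls alone to obtain directed diameter spanners of optimal size, the one-path form of the lower bound, and the tournament on vertex pairs for eccentricities.
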